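\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\Tm{T_{\max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up of smooth solutions]{Turing instability and finite-time blow-up of smooth solutions to reaction-diffusion-ODE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An immobile autocatalyst fed by a diffusing substrate is known to blow up in finite time if its initial density has a suitable cusp. We study whether smooth data can do the same. For the reaction $pU+qV\to(p+q)U$ on an interval, with integer $p,q$ and any diffusion coefficient, they can if and only if $p\ge4$ and $q\ge2$. The blow-up we construct is stable, takes place at one point, and is triggered by arbitrarily small smooth perturbations of any positive constant steady state. For the Gray--Scott kinetics, smooth solutions are global in every dimension.
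\end{abstract}
\maketitle

\section{Introduction}

\subsection{Spikes in reaction-diffusion-ODE systems}

If the autocatalytic species of a two-component model does not diffuse, Turing instability does not lead to stable regular patterns \cite{MKS13,MKS17}. Simulations show spikes which keep growing instead \cite{HMC}. Marciniak-Czochra, H\"arting, Karch and Suzuki \cite{MHKS} proved such growth in the shadow limit, where the diffusion of the second species is infinite. They also found that in the shadow Gray--Scott system a spike may become infinite in finite time \cite[Thm.~C.4]{MHKS}. Blow-up with finite diffusion was then obtained in \cite{MKSZ} for activator-substrate systems and in \cite{KSZ} for activator-inhibitor systems.

These constructions rely on a sharp initial maximum. The data in \cite{MKSZ} have a cusp like $-|x|^\alpha$ with some $\alpha\in(0,1)$, and the hypothesis of \cite[Thm.~C.4]{MHKS} excludes $C^2$ data in dimensions $n\le4$. The cusp keeps the spike so thin that the substrate is never used up. It was therefore unclear whether the dynamics creates singularities or only amplifies those present in the data. The question of smooth initial conditions is raised in \cite[Rem.~C.5]{MHKS}.

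\subsection{Problem formulation}

We consider the system from \cite{MKSZ} with mass action kinetics,
\begin{align}
u_t&=u^pv^q-au, &&x\in\overline\Omega,\ t>0,\label{eq1}\\
v_t&=D\Delta v-u^pv^q-bv+\kappa, &&x\in\Omega,\ t>0,\label{eq2}\\
\partial_\nu v&=0\ \text{ on }\partial\Omega,&&(u,v)(\cdot,0)=(u_0,v_0).\label{ini}
\end{align}
Here $p>1$, $q\ge1$, $D>0$ and $a,b,\kappa\ge0$. The Gray--Scott model is the case $(p,q)=(2,1)$. Unless stated otherwise, $\Omega=(0,1)^n$, and functions on $\Omega$ are identified with their even $2$-periodic extensions to $\R^n$. Regularity always refers to these extensions. Initial data are positive.

The total mass is bounded on bounded time intervals, so solutions of the kinetic ODEs are global. Solutions are also global if a term $d\Delta u$ with any $d>0$ is added to \eqref{eq1}; see \cite{Masuda,HMP,Pierre}. Thus a blow-up in \eqref{eq1}--\eqref{ini} is induced by the diffusion of $v$ alone. For diffusion-induced blow-up in other systems, see \cite{PS,MNY,QS}.

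\subsection{Content of the paper}

For integer exponents on an interval, the answer is complete.

\begin{theorem}\label{thm:main}
Let $n=1$, let $p\ge2$ and $q\ge1$ be integers, and let $D>0$ and $a,b,\kappa\ge0$ be arbitrary. Problem \eqref{eq1}--\eqref{ini} has smooth positive solutions which blow up in finite time if and only if $p\ge4$ and $q\ge2$.
\end{theorem}

This follows from the first two of the results below, which allow real exponents.
\begin{itemize}
\item Smooth solutions are global if $(q-1)(p-2)\le1$, in every dimension, and also if $n=1$ and $p\le3$ (Theorem~\ref{thm:global}).
\item If $n=1$, $p>3$ and $(q-1)(p-1)>2$, then an open set of smooth data leads to blow-up at a single point. Every positive constant steady state lies in the closure of this set (Theorem~\ref{thm:blowup}).
\item For the Gray--Scott kinetics, blow-up occurs for some data in $C^\alpha$ whenever $\alpha<1$, and for none if $\alpha>1$ (Appendix~\ref{app}).
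\end{itemize}

\begin{rem}[Turing instability]
Take $p=4$, $q=2$, $a=b=1$ and $\kappa=33/8$. The kinetic system has the steady state $(4,1/8)$. Its Jacobian there has trace $-62$ and determinant $61$, so this state is asymptotically stable for the ODEs. By Theorem~\ref{thm:blowup}, for every $D>0$ some arbitrarily $C^\infty$-small perturbations of it blow up in finite time.
\end{rem}

\begin{rem}[Mechanism]
The following picture guides the proofs. A spike is a minimum of $u^{1-p}$. The substrate has a dip there, so the flanks of the spike are better fed than its top. As a result, $u^{1-p}$ loses convexity at a rate proportional to $v^{q-1}u_t$. For $q=1$, an infinite spike would require an infinite loss. For $q>1$, the loss stays finite if $v$ vanishes fast enough at the top. Thus smooth solutions blow up {\it because} the substrate is exhausted, whereas in \cite{MHKS,MKSZ} it stays bounded away from zero.

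From those two papers we take the explicit integration of \eqref{eq1} and the idea of propagating the shape of the spike by a continuity argument. The new ingredients are a mean value argument at a blow-up point and the pointwise bound of $v$ in terms of $u$ in Lemma~\ref{lem:barrier}.
\end{rem}

\begin{rem}[Cases left open]
For real exponents and $n=1$, we do not decide the range $p>3$, $\frac1{p-2}<q-1\le\frac2{p-1}$, which contains no integer pair. One-dimensional solutions also solve the problem in $(0,1)^n$. Hence, for $n\ge2$, the only undecided integer pairs are $p=3$, $q\ge3$.
\end{rem}

\section{Global-in-time solutions}

\subsection{Preliminary properties of solutions}

Let $u_0$ be H\"older continuous and $v_0$ smooth. By standard arguments (see \cite[Sec.~2]{MKSZ}), there is a unique positive classical solution on a maximal interval $[0,\Tm)$, and $u$ is unbounded if $\Tm<\infty$. Smooth data give smooth solutions, which depend continuously on the data on compact time intervals. The maximum principle and integration over $\Omega$ give
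\begin{equation}\label{basic}
v\le\max v_0+\kappa t,\qquad \int_\Omega(u+v)\,dx\le\int_\Omega(u_0+v_0)\,dx+\kappa t .
\end{equation}
Throughout the paper we put
$$
H=u^pv^q,\qquad \lambda=\frac1{p-1},\qquad \mu=(p-1)a,\qquad R=\frac{e^{-\mu t}u^{1-p}}{p-1},
$$
and $R_0=R(\cdot,0)$. Equation \eqref{eq1} becomes
\begin{equation}\label{R}
R_t=-e^{-\mu t}v^q .
\end{equation}
Since $p\lambda=1+\lambda$, on bounded time intervals we have
\begin{equation}\label{comp}
cR^{-\lambda}\le u\le CR^{-\lambda},\qquad H\le C\,\partial_t(R^{-\lambda}).
\end{equation}
If $\Tm<\infty$, then $R(\cdot,t)$ converges uniformly to a continuous function $R(\cdot,\Tm)\ge0$, which vanishes somewhere.

\begin{lemma}\label{lem:vt}
Suppose that $v\le V$ on a time interval starting at $0$. Then on this interval
$$
v_t\le C_1:=\max\big\{\max v_t(\cdot,0),\ paV/q\big\}.
$$
Moreover, $D\Delta v=H+E$, where
\begin{equation}\label{E}
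E\le C,\qquad \int_0^t|E(x,s)|\,ds\le C(1+t)\quad\text{for every }x,
\end{equation}
and $C$ depends only on $V$, $C_1$, $b$ and $\kappa$.
\end{lemma}

\begin{proof}
Since $u_t\ge-au$, the function $z=v_t$ satisfies
$$
z_t-D\Delta z+(b+qu^pv^{q-1})z=-pu^{p-1}u_tv^q\le\frac{paV}{q}\,qu^pv^{q-1}.
$$
Thus $C_1$ is a supersolution, and $v_t\le C_1$. As $0\le v\le V$, this gives $\int_0^t|v_t|\,ds\le2C_1t+V$. Finally, $E=v_t+bv-\kappa$.
\end{proof}

\subsection{Regular data which cannot blow up}

For $1<\alpha\le2$ we write $C^\alpha$ for $C^{1,\alpha-1}$, and $\alpha=1$ refers to Lipschitz functions.

\begin{theorem}\label{thm:global}
Let $u_0\in C^\alpha$ with $0<\alpha\le2$, let $v_0$ be smooth, and put
$$
\alpha_*=\frac{2q(p-1)}{p+q-1}.
$$
Then $\Tm=\infty$ in each of the following cases:
$$
{\rm(a)}\ \ \alpha>\alpha_*;\qquad {\rm(b)}\ \ \alpha=\alpha_*\text{ and }q>1;\qquad {\rm(c)}\ \ \alpha\ge n(p-1).
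$$
In particular, smooth solutions are global if $(q-1)(p-2)\le1$, and also if $n=1$ and $p\le3$.
\end{theorem}

\begin{proof}
Suppose that $T=\Tm<\infty$, and choose $x_0$ with $R(x_0,T)=0$. For $0<r<1$, let $\langle w\rangle_r$ be the average of $w$ over the ball $B_r=B_r(x_0)$. Recall that
$$
\langle w\rangle_r-w(x_0)=\int_{B_r}G_r\,\Delta w\,dx,
$$
where $G_r\ge0$, $\int G_r\,dx=r^2/(2n+4)$, and $G_r\ge cr^{2-n}$ on $B_{r/2}$. Put $h(t)=\langle v(\cdot,t)\rangle_r-v(x_0,t)$. By Lemma~\ref{lem:vt},
\begin{equation}\label{h}
h=h_1+h_2,\qquad h_1=\frac1D\int_{B_r}G_rH\,dx\ge0,\qquad \int_0^T|h_2|\,dt\le Cr^2 .
\end{equation}

Integrating \eqref{R} in time and using $R(x_0,T)=0$, we obtain
$$
\langle R(\cdot,T)\rangle_r+\int_0^Te^{-\mu t}\big(\langle v^q\rangle_r-v(x_0,t)^q\big)\,dt
=\langle R_0\rangle_r-R_0(x_0)\le Cr^\alpha .
$$
By Jensen's inequality and the boundedness of $v$,
$$
\langle v^q\rangle_r-v(x_0,t)^q\ge\big(v(x_0,t)+h\big)^q-v(x_0,t)^q\ge h_+^q-Ch_- .
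$$
Since $h_-\le|h_2|$, it follows that
\begin{equation}\label{key}
\langle R(\cdot,T)\rangle_r+\int_0^Th_+^q\,dt\le Cr^\alpha .
\end{equation}
Jensen's inequality and \eqref{comp} now give
\begin{equation}\label{ulow}
\langle u(\cdot,T)\rangle_r\ge cr^{-\alpha\lambda},
\end{equation}
where $u(\cdot,T)$ is the pointwise limit of $u$. This limit is integrable, by \eqref{basic} and Fatou's lemma. Hence $r^n\langle u(\cdot,T)\rangle_r\to0$ as $r\to0$, which contradicts \eqref{ulow} in case (c).

Next, fix $T_1<T$. Since $H\ge u_t$, estimate \eqref{ulow} on $B_{r/2}$ yields
$$
\int_{T_1}^Th_1\,dt\ge cr^{2-\alpha\lambda}-C(T_1)r^2 .
$$
On the other hand, $h_1\le h_++|h_2|$. Using H\"older's inequality, \eqref{h} and \eqref{key}, we arrive at
$$
cr^{2-\alpha\lambda}\le C(T-T_1)^{1-1/q}\,r^{\alpha/q}+C(T_1)r^2,
$$
with $c$ and $C$ independent of $T_1$ and $r$. In case (a) we have $2-\alpha\lambda<\alpha/q$, so the inequality fails for small $r$. In case (b) these two exponents are equal, and it fails for small $r$ once $T_1$ is close to $T$.

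For the last assertion take $\alpha=2$. The inequality $\alpha_*\le2$ is equivalent to $(q-1)(p-2)\le1$, and equality forces $q>1$.
\end{proof}

\section{Formation of spikes in finite time}

In this section we assume that
\begin{equation}\label{range}
n=1,\qquad p>3,\qquad (q-1)(p-1)>2 .
\end{equation}
Equivalently, $2\lambda<\min\{1,q-1\}$.

\begin{theorem}\label{thm:blowup}
Assume \eqref{range}. Let $D>0$ and $a,b,\kappa\ge0$ be arbitrary, and let $I\subset(0,1)$ be an open interval. There is a nonempty set $\mathcal O$ of smooth positive data, open in $C^\infty$, with the following properties.
\begin{itemize}
\item[(i)] For each datum in $\mathcal O$ we have $T=\Tm<\infty$, and there are $x_*\in I$ and $c,C>0$ such that
$$
c\,|x-x_*|^{-2/(p-1)}\le\lim_{t\to T}u(x,t)\le C\,|x-x_*|^{-2/(p-1)}
$$
for $x\in[0,1]\setminus\{x_*\}$. Moreover, as $t\to T$,
$$
v(x_*,t)\to0,\qquad (T-t)^{1/(p-1)}u(x_*,t)\to\infty .
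$$
\item[(ii)] Every positive constant steady state of \eqref{eq1}--\eqref{eq2} belongs to the closure of $\mathcal O$ in $C^\infty$.
\end{itemize}
\end{theorem}

The theorem will be deduced from the following criterion.

\begin{prop}\label{prop:crit}
Let $B\ge1$. For every sufficiently small $m>0$ there is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, $K=\delta^{-2}$ and $J=[x_0-\delta,x_0+\delta]\subset(0,1)$. Suppose that smooth data satisfy
\begin{gather}
B^{-1}\le v_0\le B,\qquad v_t(\cdot,0)\le B,\label{H1}\\
R_0''\le BK\ \text{ on }[0,1],\qquad R_0''\ge K/B\ \text{ on }J,\label{H2}\\
R_0\ge B^{-1}\ \text{ on }[0,1]\setminus J,\qquad m\le\min R_0\le2m.\label{H3}
\end{gather}
Then the solution has the properties in Theorem~\ref{thm:blowup}(i), with $x_*\in J$.
\end{prop}

Until the end of its proof, $c$ and $C$ depend only on $B$ and on the constants in \eqref{eq1}--\eqref{eq2}. The number $K$ is large, depending also on $m$. Put $V=B+\kappa$, and fix $t_1\in(0,1)$ with $V^qt_1\le1/(2B)$; it will be reduced later. We consider only times $t<\min\{t_1,\Tm\}$. Then $v\le V$, and \eqref{R} gives
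\begin{equation}\label{outer}
R\ge1/(2B),\qquad H\le C\qquad\text{on }[0,1]\setminus J .
\end{equation}

Differentiating \eqref{R} twice and using Lemma~\ref{lem:vt}, we find
\begin{equation}\label{Rxx}
R_{xx}=R_0''-\int_0^te^{-\mu s}\Big(\frac qD\,v^{q-1}(H+E)+q(q-1)v^{q-2}v_x^2\Big)\,ds .
\end{equation}
Hence $R_{xx}\le BK+C\le2BK$ on $\R$. Since $R>0$, Taylor's formula gives $R_x^2\le4BKR$, which is Glaeser's inequality \cite{Glaeser}. That is,
\begin{equation}\label{lip}
\big|(\sqrt R\,)_x\big|\le\sqrt{BK}.
\end{equation}
Our aim is to show that the integral in \eqref{Rxx} is at most $CK^{1/2}$ on $J$. The main step is a bound on the substrate where $u$ is large.

\begin{lemma}\label{lem:barrier}
There are constants $\zeta>\lambda$ and $C_*>0$, independent of $K$ and $m$, such that
\begin{equation}\label{vR}
v^{q-1}\le C\min\big\{1,(R/\varrho_*)^\zeta\big\},\qquad\text{where }\ \varrho_*^{-\lambda}=C_*K^{1/2}.
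\end{equation}
Consequently, at every point,
\begin{equation}\label{thin}
u^pv^{q-1}\le\frac{CK^{1/2}}R,\qquad \int_0^tv^{q-1}H\,ds\le CK^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. Exponents.} By \eqref{range}, we can choose $g\in(0,1)$ with $2\lambda<g(q-1)<4\lambda$. Put
$$
\omega=\frac{\lambda+1/2}{1+g(q-1)},\qquad \zeta=g\omega(q-1)=\lambda+\frac12-\omega .
$$
Then $\omega<1/2$, so $\zeta>\lambda$. Also $\omega\ge(\lambda+1/2)/(1+4\lambda)\ge1/2-\lambda$, and therefore
\begin{equation}\label{expo}
\omega(2+gq)=\omega(1+g)+\lambda+\frac12\ge1 .
\end{equation}
For $y\ge0$ define $\Theta(y)=(1+y)^g-g(1+y)^{g-1}$. Direct differentiation shows that
\begin{gather*}
(1-g)(1+y)^g\le\Theta\le(1+y)^g,\qquad 0<\Theta'\le2(1+y)^{g-1},\\
g\Theta-y\Theta'=g(1-g)(1+y)^{g-2}\le-\Theta'',\qquad \Theta'-y\Theta''\le C .
\end{gather*}

{\it Step 2. The barrier.} Fix any $x_1\in\R$ and put $\varrho(t)=R(x_1,t)$. For large $K$ we have $\varrho(0)\ge m\ge\varrho_*$. As long as $\varrho\ge\varrho_*$, estimate \eqref{vR} at $x_1$ follows from $v\le V$. So suppose that $\varrho(t_*)=\varrho_*$, and consider $t\ge t_*$. With a small constant $\epsilon$, to be fixed before $C_*$, put
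\begin{gather*}
z=\varrho/\varrho_*\le1,\qquad L_*=\sqrt{\epsilon\varrho_*},\qquad L=L_*z^\omega,\qquad r=\sqrt{\varrho/K},\\
X=\sqrt{(x-x_1)^2+r^2},\qquad y=X/L,\qquad A=\frac{2V}{1-g},\qquad \eta=Az^{g\omega}.
\end{gather*}
If $K\ge1/\epsilon$, then $r\le L$. We claim that
$$
v<w:=\eta\,\Theta(y)\qquad\text{for }|x-x_1|\le L_*,\ t\ge t_* .
$$
Since $w\ge2V\big((L+X)/L_*\big)^g$, this holds for $t=t_*$ and for $|x-x_1|=L_*$. If the claim fails, there is a first time and an interior point at which $v=w$. At that point, \eqref{eq2} gives
\begin{equation}\label{touch}
w_t-Dw_{xx}+u^pw^q-\kappa\le0 .
\end{equation}
We show that the left-hand side is positive.

At the touching time, $v(x_1,t)\le w(x_1,t)\le2\eta$. By \eqref{R} and \eqref{expo},
$$
\frac{L^2|\varrho'|}{\varrho}\le(2A)^q\,\epsilon\,z^{\omega(2+gq)-1}\le(2A)^q\epsilon .
$$
Next,
$$
w_t=\eta\,\frac{\varrho'}\varrho\Big(\omega\,(g\Theta-y\Theta')+\frac{r^2}{2XL}\,\Theta'\Big).
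$$
Since $r/L\le\min\{1,y\}$, we have $r^2/(XL)\le2/(1+y)$. Hence
$$
w_t\ge-C\epsilon\,\frac\eta{L^2}(1+y)^{g-2}.
$$
For the second derivative we get
$$
w_{xx}=\frac\eta{L^2}\,\Theta''+\frac{\eta r^2}{X^3L}(\Theta'-y\Theta'')
\le-g(1-g)\frac\eta{L^2}(1+y)^{g-2}+\frac{C\eta}{rL}\Big(\frac rX\Big)^3 .
$$
Finally, \eqref{lip} gives $R\le2BKX^2=2B\varrho\,(X/r)^2$. As $2p\lambda\le3$ and $r\le X$,
$$
u^pw^q\ge c\,\varrho^{-p\lambda}\eta^q\,(r/X)^3 .
$$
Thus the left-hand side of \eqref{touch} is at least
$$
\Big[\big(Dg(1-g)-C\epsilon\big)\frac\eta{L^2}(1+y)^{g-2}-\kappa\Big]
+\frac\eta{rL}\Big(\frac rX\Big)^3\Big[c\,\varrho^{-p\lambda}\eta^{q-1}rL-C\Big].
$$
Fix $\epsilon$ with $C\epsilon\le Dg(1-g)/2$. Since $L+X\le3L_*$, we have
$$
\frac\eta{L^2}(1+y)^{g-2}=AL_*^{-g}(L+X)^{g-2}\ge cL_*^{-2}.
$$
So the first bracket is positive for large $K$. In the second bracket the powers of $z$ cancel, by the definition of $\omega$:
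$$
\varrho^{-p\lambda}\eta^{q-1}rL=A^{q-1}\sqrt\epsilon\,\varrho_*^{-\lambda}K^{-1/2}=A^{q-1}\sqrt\epsilon\,C_* .
$$
This bracket is positive once $C_*$ is fixed large enough. We have contradicted \eqref{touch}, and the claim is proved. At $x=x_1$ it gives $v\le2Az^{g\omega}$, which is \eqref{vR}.

{\it Step 3. Consequences.} Since $\zeta>\lambda$, estimate \eqref{vR} implies $v^{q-1}R^{-\lambda}\le C\varrho_*^{-\lambda}$. This is the first inequality in \eqref{thin}. For the second we use \eqref{comp} and take $\varrho=R(x,s)$ as the variable of integration:
$$
\int_0^tv^{q-1}H\,ds\le C\int_0^\infty\min\{1,(\varrho/\varrho_*)^\zeta\}\,\varrho^{-1-\lambda}\,d\varrho=C\varrho_*^{-\lambda}.\qedhere
$$
\end{proof}

To treat the gradient term in \eqref{Rxx}, we write
$$
H_\sigma(x,t)=\frac1{2\sigma}\int_{x-\sigma}^{x+\sigma}H(y,t)\,dy .
$$

\begin{lemma}\label{lem:grad}
Let $x\in J$ and $\ell=\sqrt{R(x,t)/(4BK)}$. Then, at $(x,t)$,
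$$
v_x^2\le Cv\Big(1+\sum_{j\ge0:\ 2^{-j}\ge\ell}H_{2^{-j}}\Big).
$$
\end{lemma}

\begin{proof}
The minimum of $R_0$ is attained in $J$, so \eqref{lip} gives $R\le R_0\le C$ on $J$. Thus $\ell\le1$. We may assume that $v_x\ne0$ at $(x,t)$. Put $\sigma=2v/|v_x|$, so that $v_x^2/v=4v/\sigma^2$. At one endpoint of $[x-\sigma,x+\sigma]$, the tangent line to $v$ at $x$ takes the value $-v(x,t)$, while $v$ itself is positive there. Recall also that $Dv_{xx}\le H+C$.

Suppose first that $\sigma>\ell$. Taylor's formula at that endpoint gives $v\le C\sigma^2(1+H_\sigma)$. If $\sigma<1$, then $H_\sigma\le2H_{2^{-j}}$ for the $j$ with $\sigma\le2^{-j}<2\sigma$. If $\sigma\ge1$, then $H_\sigma\le2H_1$ by periodicity. In both cases the assertion follows.

Now let $\sigma\le\ell$, and let $S$ be the maximum of $v(\cdot,t)$ on $[x-\sigma,x+\sigma]$. By \eqref{lip}, on this interval $R\ge R(x,t)/4\ge K\sigma^2$. So \eqref{thin} yields $v_{xx}\le C+CK^{-1/2}\sigma^{-2}S$ there. Taylor's formula, applied at a point where $S$ is attained and at the endpoint above, gives
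$$
S\le3v+C\sigma^2+CK^{-1/2}S,\qquad v\le C\sigma^2+CK^{-1/2}S .
$$
For large $K$ these imply $v\le C\sigma^2$, that is, $v_x^2\le Cv$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
{\it Step 1. The spike keeps its shape.} We claim that
\begin{equation}\label{convex}
R_{xx}\ge K/(2B)\qquad\text{on }J
\end{equation}
for all $t<\min\{t_1,\Tm\}$. This holds strictly at $t=0$. By continuity, it suffices to assume \eqref{convex} at a time $t$ and to derive the strict inequality at that time.

Let $\xi$ be the minimum point of $R(\cdot,t)$ on $J$. Then $R(y,t)\ge cK(y-\xi)^2$ on $J$. By \eqref{comp}, we have $\int_0^tH\,ds\le CR(\cdot,t)^{-\lambda}$. Using \eqref{outer} and $2\lambda<1$, we get
\begin{equation}\label{mass}
\int_0^tH_\sigma(x,s)\,ds\le C\big(1+(K\sigma^2)^{-\lambda}\big)\qquad\text{for }x\in\R,\ 0<\sigma\le1 .
\end{equation}

Fix $x\in J$. The $j$-th term in Lemma~\ref{lem:grad} is present only at times when $R(x,s)\le4BK4^{-j}$. At such times, \eqref{vR} bounds $v^{q-1}$ by $C\min\{1,(K4^{-j}/\varrho_*)^\zeta\}$. Therefore
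\begin{align*}
\int_0^tv^{q-2}v_x^2\,ds
&\le C+C\sum_{j\ge0}\min\big\{1,(K4^{-j}/\varrho_*)^\zeta\big\}\big(1+(K4^{-j})^{-\lambda}\big)\\
&\le C\log K+C\varrho_*^{-\lambda}\le CK^{1/2}.
\end{align*}
The series converges because $\zeta>\lambda$. Inserting this bound, \eqref{thin} and \eqref{E} into \eqref{Rxx}, we obtain
$$
R_{xx}\ge K/B-CK^{1/2}>K/(2B)\qquad\text{on }J .
$$
This proves \eqref{convex}, and with it \eqref{mass}.

{\it Step 2. Blow-up.} Suppose that $\Tm>t_1$, and let $x_1$ be a minimum point of $R_0$. For $t\le1$, the Neumann heat kernel is bounded by $Ct^{-1/2}$. So Duhamel's formula and \eqref{outer} give
$$
v(x_1,t)\ge\frac{e^{-b}}B-Ct-C\int_0^t(t-s)^{-1/2}\int_JH(y,s)\,dy\,ds .
$$
Reduce $t_1$, depending only on $B$ and the coefficients, so that $Ct_1\le e^{-b}/(2B)$. By \eqref{mass} with $\sigma=\delta$, we have $\int_0^{t_1}\!\int_JH\,dy\,ds\le C\delta$. Hence, for small $\delta$,
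$$
\int_0^{t_1}v(x_1,t)\,dt\ge\frac{e^{-b}t_1}{2B}-C\delta\ge\frac{e^{-b}t_1}{4B}.
$$
Now \eqref{R} and Jensen's inequality yield
$$
0<R(x_1,t_1)\le2m-e^{-\mu}\,t_1\Big(\frac{e^{-b}}{4B}\Big)^q .
$$
This is impossible for small $m$. Thus $T=\Tm\le t_1$.

{\it Step 3. The profile.} By \eqref{outer}, the function $R(\cdot,T)$ vanishes at an interior point $x_*$ of $J$. Its distributional second derivative on $J$ lies between $K/(2B)$ and $2BK$. Hence $R(x,T)$ is comparable to $K(x-x_*)^2$ on $J$, and it is bounded below elsewhere. This gives the bounds on $\lim_{t\to T}u(x,t)$. By \eqref{vR}, $v(x_*,t)\to0$. Consequently,
$$
R(x_*,t)=\int_t^Te^{-\mu s}v(x_*,s)^q\,ds=o(T-t),
$$
which is the last assertion of Theorem~\ref{thm:blowup}(i).
\end{proof}

It remains to show that the Turing instability carries small perturbations into the regime of Proposition~\ref{prop:crit}. Fix $\chi\in C_c^\infty(-2,2)$ such that $\chi(y)=1-y^2/2$ for $|y|\le1$ and $0\le\chi(y)\le1/2$ for $|y|\ge1$. For $x_0\in I$ and small $\delta$, put $\chi_\delta(x)=\chi((x-x_0)/\delta)$ on $[0,1]$. We also write $\rho=u^{1-p}/(p-1)$, so that $\rho_t=\mu\rho-v^q$.

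\begin{lemma}\label{lem:turing}
Let $(\bar u,\bar v)$ be a positive constant steady state, let $\bar\rho$ be the corresponding value of $\rho$, and fix $0<m\le\bar\rho/4$. Consider the data
$$
\rho(\cdot,0)=\bar\rho-\varepsilon\chi_\delta,\qquad v_0=\bar v,\qquad \varepsilon=\exp(-\delta^{-1/4}).
$$
Put $M(t)=\varepsilon e^{\mu t}$, and define $t_0$ by $M(t_0)=\bar\rho-3m/2$. For small $\delta$, the solution exists on $[0,t_0]$. As $\delta\to0$, uniformly on $[0,1]\times[0,t_0]$,
$$
v=\bar v+o(1),\qquad \rho=\bar\rho-M\chi_\delta+o(1),\qquad \rho_{xx}=-M\chi_\delta''+o(\delta^{-2}).
$$
\end{lemma}

\begin{proof}
Here the constants may depend on $m$ and the steady state, but not on $\delta$. Since $\mu\bar\rho=\bar v^q$, we have $\mu>0$ and $t_0\le C\delta^{-1/4}$. The functions $\phi=\rho-\bar\rho$ and $\psi=v-\bar v$ satisfy
\begin{equation}\label{phi}
\phi(t)=-M(t)\chi_\delta-\int_0^te^{\mu(t-s)}\big(v^q-\bar v^q\big)\,ds .
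\end{equation}
Suppose that $\|\psi(t)\|_\infty\le\delta^{1/3}M(t)$ on an initial subinterval of $[0,t_0]$. There the integral in \eqref{phi} is bounded by $C\delta^{1/3}tM\le C\delta^{1/12}M$. Hence $\rho\ge m$ and $|\phi|\le2M$. Taylor's formula gives
$$
\phi_t=\mu\phi-c_1\psi+N_1,\qquad \psi_t=D\psi_{xx}+c_2\phi-c_3\psi+N_2,
$$
with constants $c_1,c_2,c_3>0$ and $|N_1|+|N_2|\le CM(|\phi|+|\psi|)$.

Let $\mathcal E=\int_0^1(c_2\phi^2+c_1\psi^2)\,dx$. As in skew-gradient systems \cite{Yanagida}, the linear coupling terms cancel in $\mathcal E'$, so $\mathcal E'\le(2\mu+CM)\mathcal E$. Since $\int_0^{t_0}M\,dt\le C$ and $\mathcal E(0)\le C\varepsilon^2\delta$, we obtain $\mathcal E^{1/2}\le C\delta^{1/2}M$.

The semigroup generated by $D\partial_x^2-c_3$ maps $L^2$ to $L^\infty$ with norm at most $C(1+t^{-1/4})e^{-c_3t}$. Since $M$ is increasing, Duhamel's formula gives $\|\psi\|_\infty\le C\delta^{1/2}M$. For small $\delta$ this improves our assumption, which therefore holds on all of $[0,t_0]$. The first two assertions follow.

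The source $c_2\phi+N_2$ is bounded by $CM$, so the gradient estimate for the same semigroup gives $\|\psi_x\|_\infty\le CM$. The expression $H+bv-\kappa$ vanishes at the steady state. Thus
\begin{align*}
D(v^q)_{xx}&=(v^q)_t+qv^{q-1}(H+bv-\kappa)+Dq(q-1)v^{q-2}v_x^2\\
&=(v^q-\bar v^q)_t+O(M).
\end{align*}
Differentiating \eqref{phi} twice in $x$ and integrating by parts in $s$, we conclude that
$$
|\rho_{xx}+M\chi_\delta''|\le C(1+t)M\le C\delta^{-1/4}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $\mathcal O$ be the interior, in $C^\infty$, of the set of smooth positive data with the properties in (i).

Take $v_0=1$ and $R_0=1-(1-3m/2)\chi_\delta$. For small $m$ and $\delta$, these data satisfy \eqref{H1}--\eqref{H3} strictly, with $B$ depending only on $\chi$ and $\kappa$. So do all nearby data. By Proposition~\ref{prop:crit}, $\mathcal O$ is nonempty.

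To prove (ii), consider the solution in Lemma~\ref{lem:turing} and use $t_0$ as the new initial time. The new $R_0$ is $\rho(\cdot,t_0)$. For small $\delta$, that lemma gives
\begin{gather*}
\bar v/2<v<2\bar v\quad\text{on }[0,1]\times[0,t_0],\qquad m<\min R_0<2m,\\
R_0''<(1+\bar\rho\max|\chi''|)K\ \text{ on }[0,1],\\
R_0''>\bar\rho K/2\ \text{ on }J,\qquad R_0>\bar\rho/4\ \text{ on }[0,1]\setminus J .
\end{gather*}
At the original initial time we have $v_t=o(1)$. Hence Lemma~\ref{lem:vt} gives $v_t(\cdot,t_0)\le\max\{1,2pa\bar v/q\}$.

Thus \eqref{H1}--\eqref{H3} hold strictly at time $t_0$, with a number $B$ independent of $m$ and $\delta$. We choose $m$ according to Proposition~\ref{prop:crit}, and then take $\delta$ small. By continuous dependence on $[0,t_0]$, the data in Lemma~\ref{lem:turing} belong to $\mathcal O$. They converge to $(\bar u,\bar v)$ in $C^\infty$ as $\delta\to0$, because $\varepsilon\delta^{-k}\to0$ for every $k$.
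\end{proof}

\appendix
\section{The Gray--Scott kinetics}\label{app}

For $q=1$ there is an explicit bound, valid in general domains.

\begin{prop}\label{prop:GS}
Let $q=1$ and $p>1$, and let $\Omega\subset\R^n$ be any bounded smooth domain. Let $u_0,v_0\in C^3(\overline\Omega)$ be positive, with zero normal derivatives on $\partial\Omega$. Then the solution is global, and
$$
\max_{\overline\Omega}u(\cdot,t)\le e^{(p-1)at}\Big(\max_{\overline\Omega}\big(u_0+v_0+D\Delta R_0\big)+\kappa t\Big).
$$
\end{prop}

\begin{proof}
By \eqref{R}, \eqref{eq1}, \eqref{eq2} and an integration by parts in time,
\begin{align*}
D\Delta(R_0-R)&=\int_0^te^{-\mu s}\big(u_s+v_s+au+bv-\kappa\big)\,ds\\
&\ge e^{-\mu t}u-u_0-v_0-\kappa t .
\end{align*}
A maximum point of $u(\cdot,t)$ is a minimum point of $R(\cdot,t)$. There $\Delta R\ge0$; on the boundary this uses $\partial_\nu R=0$. The bound follows, and it excludes blow-up.
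\end{proof}

\begin{rem}[The shadow limit]
For $n\ge5$, \cite[Thm.~C.4]{MHKS} applies to smooth data with $1/u_0(x)-1/u_0(x_0)\ge K|x-x_0|^2$, provided $K$ and $u_0(x_0)$ are large. The shadow Gray--Scott system blows up for these data. By Proposition~\ref{prop:GS}, this does not happen for any finite $D$. A discrepancy of this kind was found by Li and Ni \cite{LN} for the Gierer--Meinhardt system.
\end{rem}

We return to $\Omega=(0,1)^n$. For $(p,q)=(2,1)$, Theorem~\ref{thm:global} excludes blow-up if $\alpha>1$, and also if $\alpha=n=1$. A variant of the argument in \cite{MKSZ} shows that the exponent $1$ is optimal.

\begin{prop}
Let $(p,q)=(2,1)$ and $0<\alpha<1$. There is a positive $u_0\in C^\alpha$ such that the solution with $v_0=1$ blows up in finite time.
\end{prop}

\begin{proof}
Let $x_0$ be the centre of $\Omega$. Take $R_0=m+P$, where $P(x)=\min\{K|x-x_0|^\alpha,1\}$ and $K$ is large. Fix $t_1<1$ with $(1+\kappa)t_1\le1/4$. For $t\le t_1$, the function $Z=R_0-R$ satisfies $0\le Z\le1/4$.

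As long as $|\nabla Z|\le K/2$, we have $|Z(x,t)-Z(x_0,t)|\le P(x)/2$. Then $R\ge P/2$ and $\int_0^tH\,ds\le C/P$. The Neumann heat kernel and its gradient, integrated in absolute value over times in $(0,1)$, are bounded by $C|x-y|^{1-n}$. Hence Duhamel's formula gives
$$
|\nabla Z(x,t)|\le\int_0^t|\nabla v(x,s)|\,ds\le C\int_\Omega\frac{|x-y|^{1-n}}{P(y)}\,dy\le C .
$$
The last constant is independent of $K\ge1$, because $\alpha<1$. For large $K$, the bound $|\nabla Z|\le K/2$ therefore persists up to $\min\{t_1,\Tm\}$.

Suppose that $\Tm>t_1$. We have $H\le C$ where $P=1$, so Duhamel's formula also gives
$$
\int_0^{t_1}v(x_0,t)\,dt\ge e^{-b}t_1-Ct_1^2-C\int_{\{P<1\}}\frac{|x_0-y|^{1-n}}{P(y)}\,dy .
$$
The last integral tends to zero as $K\to\infty$. Taking $t_1$ small and then $K$ large, we get $R(x_0,t_1)\le m-e^{-a-b}t_1/2$. This is negative for small $m$, a contradiction.
\end{proof}

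\end{document}
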